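\documentclass[prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Sharp Threshold for Single-Shot Removal of Quasiprobability Negativity in Collective Quantum Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One coherent-state measurement is known to remove the quasiprobability negativity of a single $N$-level system. We solve the corresponding problem for $M$ symmetric $N$-level particles, a setting that includes every spin. One round makes the Wigner function strictly positive for all states, all $N$, and all $M$, and we give its exact minimum. The Wigner ordering is critical: after one round, the $s$-ordered distribution is nonnegative for all states and all $M$ if and only if $s\le0$ or $s=1$. The reason is that the real power $\E^\tau$ of the measurement channel is completely positive for all $M$ precisely when $\tau=0$ or $\tau\ge1/2$, in which case it is a random loss of particles followed by optimal cloning. For $M\ge2$, Wigner negativity vanishes at half a round, revives, and vanishes permanently at a round number that tends to one as $M\to\infty$.
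\end{abstract}

\maketitle

\textit{Introduction}--An environment that monitors a quantum system erases its interference fringes \cite{Zurek}. In phase space, this process can be followed through the negative values of the $s$-ordered quasiprobabilities, which include the Husimi ($s=-1$), Wigner ($s=0$), and Glauber-Sudarshan ($s=1$) functions \cite{CG,Strat,VG,BrifMann}. Monitoring with no preferred observable is naturally described by the positive-operator-valued measure (POVM) built from coherent states \cite{BGM25}.

For a single $N$-level system, Xu \cite{Xu} showed that one round of this POVM removes all negativity for $s\in[-1,1]$. The rounds lie on a depolarizing semigroup, along which the Wigner function is nonnegative from half a round onward. Brody and Melanathuru \cite{BM} showed that $n$ rounds shift $s$ to $s-2n$, and obtained the positivity criterion $s-2n\le-1$. In this setting every pure state is coherent, and the channel has only one nontrivial eigenvalue. Both simplifications are lost for larger spins and atomic ensembles. For spins, Brody, Graefe, and Melanathuru \cite{BGM26} derived the same shift of $s$, and found that the rounds depart from isotropic Lindblad evolution above spin $1/2$.

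The shift alone does not decide positivity. It turns the Wigner function into the function of order $-2$, whose sign must still be determined. In the plane, lowering $s$ is a Gaussian convolution and preserves positivity. We will see that on the sphere it does not. Nor is it enough that the output is a mixture of coherent states, because spin coherent states have Wigner negativity themselves \cite{Davis}.

In this Letter, we prove single-shot Wigner positivity in every symmetric representation of $\mathrm{SU}(N)$. We also find the exact condition on $s$ and $n$ for positivity at all particle numbers [Eq.~\eqref{criterion}]. It differs from the single-particle criterion by a gap, and the Wigner function after one round lies exactly on the edge of that gap. The proof extends Chiribella's decomposition of the measurement channel into losses and cloning \cite{Chiribella} to its real powers. Its analytic part builds on de Bruijn's asymptotic study of alternating sums of powers of binomial coefficients \cite{deBruijn}, in which a saddle point competes with a branch cut. Here the competition has to be decided at every finite $M$, uniformly in $N$.

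\textit{Collective coherent-state POVM}--Consider $M\ge1$ particles with $N\ge2$ levels, restricted to the symmetric subspace of dimension $D_M=\binom{M+N-1}{M}$. The case $M=1$ is that of Refs.~\cite{Xu,BM}, and $N=2$ describes a spin $M/2$. For $\Omega\in\mathbb{C}\mathrm{P}^{N-1}$, let $\Pi_\Omega=|\Omega\rangle\langle\Omega|^{\otimes M}$. One unrecorded round of the POVM acts as
\begin{equation}
\E(\rho)=D_M\int\dd\mu(\Omega)\,\Tr(\rho\,\Pi_\Omega)\,\Pi_\Omega ,
\label{channel}
\end{equation}
where $\mu$ is the invariant probability measure. We write $\rho_n=\E^n(\rho_0)$.

The operators on the symmetric subspace split into inequivalent irreducible sectors $V_0,\dots,V_M$ of $\mathrm{SU}(N)$. The map $\E$ is self-adjoint for the Hilbert-Schmidt product, and its eigenvalue on $V_L$ is \cite{Berezin,ARS}
\begin{equation}
\lambda_L=\frac{M!\,(M+N-1)!}{(M-L)!\,(M+N-1+L)!}
\label{lambda}
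\end{equation}
(see Sec.~I of the Supplemental Material). Since $\lambda_L>0$, the power $\E^\tau$ is defined for every real $\tau$.

The Stratonovich-Weyl kernel and its quasiprobability are
\begin{equation}
\Delta^{(s)}(\Omega)=\E^{-\frac{1+s}{2}}(\Pi_\Omega),\quad
W^{(s)}_\rho=\Tr[\rho\,\Delta^{(s)}].
\end{equation}
This is the kernel of Ref.~\cite{Xu} for $M=1$, and the standard spin kernel \cite{VG,BrifMann} for $N=2$. The shift rule of Refs.~\cite{BM,BGM26} becomes
\begin{equation}
W^{(s)}_{\rho_n}(\Omega)=\Tr[\Pi_\Omega\,\E^\tau(\rho_0)],\quad
\tau=n-\frac{1+s}{2}.
\label{shift}
\end{equation}
The Wigner function after one round is therefore governed by the square root of $\E$.

\textit{Fractional rounds as loss and cloning}--Let $\K_m$ be the channel that discards $m$ particles and restores them with the optimal cloner \cite{Werner},
\begin{equation}
\K_m(\rho)=\frac{D_{M-m}}{D_M}\,P_{\rm sym}\big(\Tr_m\rho\otimes\mathbf 1_N^{\otimes m}\big)P_{\rm sym}.
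\label{K}
\end{equation}
Set $2c=2M+N+1$, $p_j=j(2c-j)$, and $z_i=i(2c+i)$, and introduce the entire function
\begin{equation}
X(\zeta)=\frac{\pi\zeta}{2c}\prod_{i\ge1}\Big(1+\frac{\zeta}{z_i}\Big).
\label{X}
\end{equation}
Up to normalization and a change of variable, this is Berezin's product \cite{Berezin,ARS}. For every real $\tau$, we have
\begin{equation}
\E^\tau=\sum_{m=0}^M w_m(\tau)\,\K_m,\qquad \sum_{m=0}^M w_m(\tau)=1,
\label{mixture}
\end{equation}
with weights
\begin{equation}
w_m(\tau)=\frac{X^\tau[p_1,\dots,p_{m+1}]}{X(p_{M+1})^\tau}\prod_{j=1}^m(p_{M+1}-p_j).
\label{weights}
\end{equation}
Here $f[p_1,\dots,p_J]=\sum_j f(p_j)/\prod_{k\ne j}(p_j-p_k)$ is the divided difference.

\textit{Proof}.---The nodes satisfy $0<p_1<\dots<p_{M+1}$. Put $\zeta_L=p_{M+1-L}$. Section~I shows that $\lambda_L=X(\zeta_L)/X(p_{M+1})$ and that $\K_m$ acts on $V_L$ as $\prod_{j=1}^m(\zeta_L-p_j)/(p_{M+1}-p_j)$. On each sector, Eq.~\eqref{mixture} is thus Newton's interpolation formula for $X^\tau$ evaluated at a node. The sector $L=0$ gives the normalization. \hfill$\blacksquare$

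At $\tau=1$, Eq.~\eqref{mixture} is Chiribella's identity \cite{Chiribella}, whose weights are hypergeometric probabilities. For general $\tau$ the weights are alternating sums. For example, inserting the nodes in Eq.~\eqref{weights} gives
\begin{equation}
w_M=\sum_{L=0}^M(-1)^L\,\frac{2L+N-1}{N-1}\binom{L+N-2}{L}\lambda_L^{1+\tau}.
\label{wM}
\end{equation}
The difficulty is to determine the signs of these sums.

\textit{Single-shot positivity and its sharp threshold}--Let $Q_r(\Omega)=\langle\Omega|^{\otimes r}(\Tr_{M-r}\rho_0)|\Omega\rangle^{\otimes r}$ be the Husimi function of $r$ particles, with $Q_0=1$. Equations \eqref{shift}, \eqref{K}, and \eqref{mixture} yield
\begin{equation}
W^{(s)}_{\rho_n}(\Omega)=\sum_{r=0}^M w_{M-r}(\tau)\,\frac{D_r}{D_M}\,Q_r(\Omega).
\label{Husimi}
\end{equation}

\textbf{Theorem.} \textit{Let $N\ge2$ and $\tau=n-(1+s)/2$.}

\textit{(a) If $\tau\ge1/2$, then $w_0(\tau),\dots,w_M(\tau)>0$ for every $M\ge1$. Hence $\E^\tau$ is a quantum channel, and}
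\begin{equation}
\min_{\rho_0,\Omega}W^{(s)}_{\rho_n}(\Omega)=\frac{w_M(\tau)}{D_M}>0 .
\label{minimum}
\end{equation}

\textit{(b) If $0<\tau<1/2$, then for every sufficiently large $M$ there is an initial state for which $W^{(s)}_{\rho_n}$ takes negative values.}

\textit{(c) For every $M\ge2$, such a state exists for all sufficiently small $\tau>0$.}

\textit{Proof}.---The positivity of the weights is proved in Sec.~II. Every term of Eq.~\eqref{Husimi} is then nonnegative, and the term $r=0$ equals $w_M/D_M$. The other terms vanish when all particles occupy a level orthogonal to $|\Omega\rangle$. This proves (a). Parts (b) and (c) are proved in Secs.~III and IV. \hfill$\blacksquare$

The remaining values of $\tau$ are elementary. At $\tau=0$, Eq.~\eqref{shift} is the Husimi function. For $\tau<0$, the operator $\E^\tau(\Pi_\Omega)$ has unit trace, while $\Tr[\Pi_\Omega\E^\tau(\Pi_\Omega)]>1$ because $\lambda_L<1$ for $L\ge1$. It therefore has a negative eigenvalue. For each fixed $N$, we conclude that $W^{(s)}_{\rho_n}\ge0$ for all states and all $M$ if and only if
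\begin{equation}
s-2n=-1\qquad\text{or}\qquad s-2n\le-2 .
\label{criterion}
\end{equation}
By Eq.~\eqref{shift}, negativity also rules out positivity of the map $\E^\tau$. Thus $\E^\tau$ is a channel for all $M$ exactly when $\tau\in\{0\}\cup[1/2,\infty)$.

For one round, Eq.~\eqref{criterion} reads $s=1$ or $s\le0$. The Wigner and Glauber-Sudarshan functions always become nonnegative, yet every ordering strictly between them fails at large $M$. The gap is invisible for $M=1$, where $w_0=(N+1)^{-\tau}$ and $w_1=1-w_0$ are nonnegative for all $\tau\ge0$. This recovers the positivity results of Refs.~\cite{Xu,BM}.

Part (a) also applies to several entangled ensembles, each measured once. With the product kernel, their joint Wigner function is the expectation of a tensor product of the positive definite operators $\E^{1/2}(\Pi_\Omega)$, so it is strictly positive.

\textit{Vanishing and revival of Wigner negativity}--By part (a), $\rho_n=\E^n(\rho_0)$ is a physical state for every real $n\ge1/2$. Its Wigner function is nonnegative at $n=1/2$. Let $n_c$ be the least value beyond which it stays nonnegative for all initial states. Reference \cite{Xu} found $n_c=1/2$ for $M=1$. In contrast,
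\begin{equation}
\tfrac12<n_c<1\quad(M\ge2),\qquad \lim_{M\to\infty}n_c=1
\label{nc}
\end{equation}
for every $N$. The lower bound is part (c). The upper bound follows from part (a) and the continuity of the weights, and the limit follows from part (b). Negativity thus returns after its first disappearance, and one round is the smallest size-independent bound on its final disappearance.

\textit{Measurement rounds versus Markovian decoherence}--A continuous semigroup of $\mathrm{SU}(N)$-covariant positive maps acts on each $V_L$ as a real exponential, by Schur's lemma and preservation of Hermiticity. If it equals $\E$ at a time $t_1$, it must equal $\E^{t/t_1}$ at all times. For $M\ge2$ this contradicts part (c). The correspondence between rounds and time found in Ref.~\cite{Xu} therefore has a covariant Markovian realization only for $M=1$. This extends the discrepancy found in Ref.~\cite{BGM26} for the isotropic spin Lindbladian to all covariant generators and all $N$.

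\textit{Proposal for a spin-1 test}--The gap already appears for $N=M=2$. Let $q_+,q_0,q_-$ be the populations of a spin-1 state along the direction $\Omega$, and put $\tau=(1-s)/2$. Then
\begin{equation}
W^{(s)}(\Omega)=\frac13+\frac{q_+-q_-}{2^{\tau}}+\frac53\,\frac{q_+-2q_0+q_-}{10^{\tau}} .
\end{equation}
One round maps the coherent state opposite to $\Omega$ to a state with $(q_+,q_0,q_-)=(1,3,6)/10$, so that
\begin{equation}
W^{(s)}_{\rho_1}(\Omega)=\tfrac13-\tfrac12\,2^{-\tau}+\tfrac16\,10^{-\tau}.
\end{equation}
This vanishes at $s=1$, is about $-1.1\times10^{-3}$ at $s=0.9$, and is about $3.2\times10^{-2}$ at $s=0$. The integrand of Eq.~\eqref{channel} has degree four in the Bloch vector, so the twelve vertices of an icosahedron, a spherical 5-design, realize $\E$ exactly. A test requires this twelve-outcome instrument and a population measurement accurate to about $10^{-4}$.

\textit{Conclusions and outlook}--One coherent-state measurement removes the Wigner negativity of any spin and any symmetric ensemble of $N$-level systems. The resulting distribution is a mixture of the Husimi distributions of the initial reduced states. Among statements valid for all particle numbers, this one is optimal both in the ordering parameter and in the number of rounds after which negativity stays absent.

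The threshold concerns the sign of the distribution. The negative values constructed for part (b) are exponentially small in $M$, and we have not determined the largest negativity possible inside the gap. It also remains open whether the square root of the coherent-state channel is completely positive for every irreducible representation of a compact Lie group.

\begin{thebibliography}{99}
\bibitem{Zurek} W. H. Zurek, Rev. Mod. Phys. \textbf{75}, 715 (2003).
\bibitem{CG} K. E. Cahill and R. J. Glauber, Phys. Rev. \textbf{177}, 1882 (1969).
\bibitem{Strat} R. L. Stratonovich, Sov. Phys. JETP \textbf{4}, 891 (1957).
\bibitem{VG} J. C. V\'arilly and J. M. Gracia-Bond\'ia, Ann. Phys. (N.Y.) \textbf{190}, 107 (1989).
\bibitem{BrifMann} C. Brif and A. Mann, Phys. Rev. A \textbf{59}, 971 (1999).
\bibitem{BGM25} D. C. Brody, E.-M. Graefe, and R. Melanathuru, Phys. Rev. Lett. \textbf{134}, 120201 (2025).
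\bibitem{Xu} Z. Xu, Quantum-to-classical transition via single-shot generalized measurements, arXiv:2507.13174.
\bibitem{BM} D. C. Brody and R. Melanathuru, Decoherence from universal tomographic measurements, arXiv:2511.07369.
\bibitem{BGM26} D. C. Brody, E.-M. Graefe, and R. Melanathuru, Phase-space measurements and decoherence for angular momentum systems, arXiv:2605.02696.
\bibitem{Davis} J. Davis, M. Kumari, R. B. Mann, and S. Ghose, Wigner negativity in spin-$j$ systems, arXiv:2008.10167.
\bibitem{Chiribella} G. Chiribella, On quantum estimation, quantum cloning and finite quantum de Finetti theorems, arXiv:1010.1875.
\bibitem{deBruijn} N. G. de Bruijn, \textit{Asymptotic Methods in Analysis} (North-Holland, Amsterdam, 1958), Chap.~6.
\bibitem{Berezin} F. A. Berezin, Commun. Math. Phys. \textbf{40}, 153 (1975).
\bibitem{ARS} T. Aschieri, B. Ruba, and J. P. Solovej, Optimal remainder estimates in the quantization of complex projective spaces, arXiv:2508.19968.
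\bibitem{Werner} R. F. Werner, Phys. Rev. A \textbf{58}, 1827 (1998).
\end{thebibliography}

\clearpage
\onecolumngrid
\begin{center}\textbf{Supplemental Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{I. Spectra of the measurement and cloning channels}

The facts in this section are standard \cite{Berezin,ARS}. We derive them in the form used above. Let $a_0,\dots,a_{N-1}$ be bosonic annihilation operators. The sector $V_L$ contains the restriction of $Y_L=(a_0^\dagger)^La_1^L=a_1^L(a_0^\dagger)^L$ to $M$ particles. By Schur's lemma, it suffices to evaluate a covariant map on $Y_L$.

Since $a_i|\Omega\rangle^{\otimes M}=\sqrt M\,\Omega_i|\Omega\rangle^{\otimes(M-1)}$, we have
\begin{equation}
\Tr(Y_L\Pi_\Omega)=\frac{M!}{(M-L)!}\,\bar\Omega_0^L\Omega_1^L,\qquad
Y_L=D_{M+L}\frac{(M+L)!}{M!}\int\dd\mu(\Omega)\,\bar\Omega_0^L\Omega_1^L\,\Pi_\Omega .
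\end{equation}
The second identity comes from inserting the $(M+L)$-particle resolution of the identity between $a_1^L$ and $(a_0^\dagger)^L$. Together they give Eq.~\eqref{lambda}.

Next, define $\A(Y)=\sum_ia_iYa_i^\dagger$ and $\A^\dagger(Y)=\sum_ia_i^\dagger Ya_i$. Up to constants, these are the partial trace over one particle and its adjoint, so $\K_m\propto(\A^\dagger)^m\A^m$. In passing from $k+1$ particles to $k$, the map $\A$ multiplies $Y_L$ by $k+N+L$. In passing from $k$ to $k+1$, the map $\A^\dagger$ multiplies it by $k+1-L$. Hence $(\A^\dagger)^m\A^m$ has the eigenvalue
\begin{equation}
\prod_{j=1}^m(M+1-L-j)(M+N+L-j)=\prod_{j=1}^m(\zeta_L-p_j),\qquad \zeta_L=(M+1-L)(M+N+L)=p_{M+1-L}.
\end{equation}
Trace preservation fixes the eigenvalue of $\K_m$ on $V_0$ to be one, which gives the expression in the main text.

Finally, write $p(t)=t(2c-t)$ and $z(t)=t(2c+t)=-p(-t)$. The factorization $1+p(t)/z_i=(1+t/i)[1-t/(2c+i)]$ and Euler's product for $\Gamma$ give
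\begin{equation}
X(p(t))=\frac{\pi\,\Gamma(2c)}{\Gamma(t)\,\Gamma(2c-t)} .
\label{gamma}
\end{equation}
Therefore $\lambda_L=X(\zeta_L)/X(p_{M+1})$. On the negative axis, the reflection formula gives
\begin{equation}
|X(-z(t))|=|\sin\pi t|\,\frac{\Gamma(1+t)\,\Gamma(2c)}{\Gamma(2c+t)}\le1\qquad(t\ge0),
\label{cutX}
\end{equation}
because $\Gamma(1+t)/\Gamma(2c+t)$ is decreasing for $2c>1$.

\section{II. Positivity of the weights: part (a)}

The essential step is the following inequality.

\medskip
\textbf{Lemma.} \textit{Let $J\ge3$ be an integer, let $c\ge J$, and let $1/2\le\tau\le1$. Then $X^\tau[p_1,\dots,p_J]>0$.}
\medskip

For $c=J$, this divided difference is proportional to $\sum_k(-1)^k\binom{2J-2}{k}^{1+\tau}$. That is de Bruijn's sum, whose large-$J$ behavior changes at the exponent $3/2$ \cite{deBruijn}.

Define $X^\tau$ on $\mathbb C\setminus(-\infty,0]$ by taking the principal power of each factor in Eq.~\eqref{X}, and set
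\begin{equation}
\Phi(\zeta)=\frac{X(\zeta)^\tau}{\prod_{j=1}^J(\zeta/p_j-1)},\qquad \Psi(\zeta)=\zeta\,\Phi(\zeta),\qquad
I=\frac1{2\pi \mathrm i}\oint\Phi\,\dd\zeta=p_1\cdots p_J\,X^\tau[p_1,\dots,p_J].
\label{Phi}
\end{equation}
The contour encloses all $J$ poles. We prove the Lemma by showing that $I>0$.

\subsection{a. A contour on which $\Psi$ is positive}

The logarithmic derivative of $\Psi$ is
\begin{equation}
G(\zeta)=\frac{\zeta\Psi'(\zeta)}{\Psi(\zeta)}=\Lambda(\zeta)-\sum_{j=1}^J\frac{\zeta}{\zeta-p_j},\qquad
\Lambda(\zeta)=1+\tau+\tau\sum_{i\ge1}\frac{\zeta}{\zeta+z_i}.
\end{equation}
On $(p_J,\infty)$, the function $\Lambda$ is increasing, and $G$ increases strictly from $-\infty$ to $+\infty$. The unique zero $\zeta_*$ of $G$ minimizes $\Psi$ on this interval. Moreover, $\Lambda_*\equiv\Lambda(\zeta_*)=\sum_j\zeta_*/(\zeta_*-p_j)>3$.

For $\zeta=Re^{\mathrm i\varphi}$ with $0<\varphi<\pi$, a continuous argument of $\Psi$ is
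\begin{equation}
\theta=(1+\tau)\varphi+\tau\sum_{i\ge1}\arg(\zeta+z_i)-\sum_{j=1}^J\arg(\zeta-p_j),
\label{theta}
\end{equation}
with every $\arg$ in $(0,\pi)$. It increases strictly along each ray, since
\begin{equation}
R\,\frac{\partial\theta}{\partial R}=\im G=\im\zeta\,\Big[\tau\sum_{i\ge1}\frac{z_i}{|\zeta+z_i|^2}+\sum_{j=1}^J\frac{p_j}{|\zeta-p_j|^2}\Big]>0 .
\end{equation}
As $R\to0$, we have $\theta\to(1+\tau)\varphi-J\pi<0$. Since $\arg(\zeta+z_i)\ge\varphi/2$ whenever $z_i\le R$, we also have $\theta\to+\infty$ as $R\to\infty$, uniformly for $\varphi$ bounded away from zero. Each ray thus contains exactly one point $R(\varphi)e^{\mathrm i\varphi}$ with $\theta=0$, and $\Psi>0$ there. The function $R(\varphi)$ is smooth by the implicit function theorem, and it stays bounded as $\varphi\to\pi$. For fixed $R>p_J$ we have $\theta=\varphi\,G(R)+O(\varphi^2)$, so $R(\varphi)\to\zeta_*$ as $\varphi\to0$.

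We take a contour symmetric about the real axis, whose upper half consists of three pieces:
\begin{enumerate}
\item[(i)] the arc of radius $R(\epsilon)$ from angle $0$ to angle $\epsilon$;
\item[(ii)] the curve $R(\varphi)e^{\mathrm i\varphi}$ for $\epsilon\le\varphi\le\pi-\epsilon$;
\item[(iii)] the segment from the end of this curve to the origin, where $\Phi$ tends to zero.
\end{enumerate}
Then $\pi I$ is the imaginary part of the integral over the upper half. Piece (i) contributes $O(\epsilon)$. On piece (ii), $\im(\Phi\,\dd\zeta)=\Psi\,\dd\varphi$. Piece (iii) has bounded length and approaches the negative axis, across which $|\Phi|$ is continuous. Letting $\epsilon\to0$ gives
\begin{equation}
\pi I\ge\int_0^\pi\Psi\big(R(\varphi)e^{\mathrm i\varphi}\big)\,\dd\varphi-\int_0^\infty|\Phi(-z)|\,\dd z .
\label{split}
\end{equation}
By Eq.~\eqref{cutX} and $p_j\le2cj$, the last term satisfies
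\begin{equation}
\int_0^\infty|\Phi(-z)|\,\dd z\le2c\int_0^\infty\frac{\dd v}{(1+v)(1+v/2)(1+v/3)}=2c\cdot3\ln\frac43<0.87\,(2c).
\label{cut}
\end{equation}

\subsection{b. The contribution of the saddle point}

Let $\zeta=\xi(1+\mathrm i\tan\varphi)$ lie on the curve, with $\varphi<\pi/2$. We first show that $\xi\le\zeta_*$. This is clear if $\xi\le p_J$. Otherwise, we use that $\arctan(\kappa\tan\varphi)$ is at least $\kappa\varphi$ for $0\le\kappa\le1$ and at most $\kappa\varphi$ for $\kappa\ge1$. Applied to Eq.~\eqref{theta}, this gives $0=\theta\ge\varphi\,G(\xi)$, and hence $\xi\le\zeta_*$.

Put $\psi_j=\arg(\zeta-p_j)$. From $\theta=0$ and $\arctan x\le x$, we obtain
\begin{equation}
\sum_j\psi_j\le\Lambda(\xi)\tan\varphi\le\Lambda_*\tan\varphi .
\end{equation}
Suppose that $v=\Lambda_*\tan\varphi<\pi/2$. Then every $\psi_j<\pi/2$, so $\xi>p_J$ and $|\zeta-p_j|=(\xi-p_j)/\cos\psi_j$. Also, $|\zeta|\ge\xi$ and $|\zeta+z_i|\ge\xi+z_i$. Consequently,
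\begin{equation}
\Psi(\zeta)\ge\Psi(\xi)\prod_j\cos\psi_j\ge\Psi(\zeta_*)\cos\Big(\sum_j\psi_j\Big)\ge\Psi(\zeta_*)\cos v .
\end{equation}
We discard the rest of the curve, whose contribution is positive. Since $\Lambda_*>3$, we have $\dd\varphi/\dd v\ge(1-v^2/9)/\Lambda_*$, and therefore
\begin{equation}
\int_0^\pi\Psi\,\dd\varphi\ge\frac{\Psi(\zeta_*)}{\Lambda_*}\int_0^{\pi/2}\Big(1-\frac{v^2}9\Big)\cos v\,\dd v
=\frac{\Psi(\zeta_*)}{\Lambda_*}\Big(1-\frac{\pi^2/4-2}{9}\Big)>0.94\,\frac{\Psi(\zeta_*)}{\Lambda_*}.
\label{saddle}
\end{equation}

\subsection{c. A uniform bound on the real axis}

In view of Eqs.~\eqref{split}, \eqref{cut}, and \eqref{saddle}, it suffices to show that $\Psi(\zeta_*)/\Lambda_*\ge2c$. We prove more generally that
\begin{equation}
\Phi(\zeta)\ge\frac{\Lambda(\zeta)}{u}\qquad\text{for all }\zeta>p_J,\qquad u\equiv\frac{\zeta}{2c}.
\label{goal}
\end{equation}
Note that $u>p_3/(2c)\ge3/2$. By Eq.~\eqref{gamma}, $X(\zeta)\ge X(p_1)=\pi(2c-1)>e^2$. Raising the exponent from $1/2$ to $\tau$ therefore multiplies $\Phi$ by at least $e^{2\tau-1}\ge2\tau$, while it multiplies $\Lambda$ by at most $2\tau$. We may thus set $\tau=1/2$.

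With $\ln_+x=\ln\max(x,1)$, define
\begin{align}
F(\zeta)&=\int_0^\infty\ln\Big(1+\frac{\zeta}{z(t)}\Big)\dd t=\zeta\int_0^\infty\frac{\ln(1+1/x)}{2\sqrt{c^2+\zeta x}}\,\dd x,\label{F}\\
H(\zeta)&=\int_0^c\ln_+\Big(\frac{\zeta}{p(t)}-1\Big)\dd t=\zeta\int_0^{1/2}\frac{\ln(1/x-1)}{2\sqrt{c^2-\zeta x}}\,\dd x,\label{H}
\end{align}
where the last form holds for $\zeta\le2c^2$. These forms show that $F/\zeta$ is decreasing, and that $H/\zeta$ is increasing on $(0,2c^2]$. For $\zeta=c^2+y^2$ with $y\ge c$, the substitutions $x=c\pm t$ turn $F$ and $H$ into the integrals of $\ln[(x^2+y^2)/|x^2-c^2|]$ over $(c,\infty)$ and $(0,c)$. Their values are
\begin{equation}
F=2y\arctan\frac yc-c\ln\frac{\zeta}{4c^2},\qquad H=\pi y-F,\qquad\text{so that}\qquad F'(\zeta)=\frac1y\arctan\frac yc .
\label{closed}
\end{equation}

We now compare the products in $\Phi$ with these integrals. The integrand of $F$ decreases in $t$, and its integral over $(0,1)$ is at most $\int_0^1\ln(1+u/t)\,\dd t\le1+\ln(1+u)$. Hence
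\begin{equation}
X(\zeta)\ge\frac{\pi u}{e(1+u)}\,e^{F}\ge\frac{3\pi}{5e}\,e^{F}.
\end{equation}
The function $g(t)=\ln[\zeta/p(t)-1]$ decreases on $(0,J]$. For $t\le1$, it satisfies $g(t)-g(1)\ge\ln[p_1/p(t)]\ge\ln[5/(6t)]$. Hence
\begin{equation}
\sum_{j=1}^Jg(j)\le\int_0^Jg(t)\,\dd t-\int_0^1[g(t)-g(1)]\,\dd t\le H-\ln\frac{5e}6 .
\end{equation}
Finally, $\sum_{i\ge1}(\zeta+z_i)^{-1}\le F'(\zeta)$. Writing $\delta=F/2-H$, we arrive at
\begin{equation}
\Phi\ge\sqrt{\frac{5\pi e}{12}}\;e^\delta>1.88\,e^\delta,\qquad
\frac{\Lambda}{u}\le\frac{3}{2u}+cF'\le1+cF' .
\label{two}
\end{equation}

\textit{Case $\zeta\ge2c^2$.} By Eq.~\eqref{closed}, $\delta=3F/2-\pi y$ and $\dd\delta/\dd y=3\arctan(y/c)-\pi$. The minimum of $\delta$ lies at $y=\sqrt3\,c$, where $\delta=0$. This exact cancellation is the origin of the threshold $\tau=1/2$. Since $cF'\le\pi/4$, Eq.~\eqref{two} gives $\Phi>1.88>1+\pi/4\ge\Lambda/u$.

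\textit{Case $\zeta\le2c^2$.} Put $b=cF/\zeta$. At $\zeta=2c^2$, Eq.~\eqref{closed} gives $F=c(\pi/2+\ln2)$ and $H=c(\pi/2-\ln2)$. The monotonicity of $F/\zeta$ and $H/\zeta$ then implies
\begin{equation}
cF'\le b,\qquad b\ge\frac12\Big(\frac\pi2+\ln2\Big)>1,\qquad \frac Hu\le\frac\pi2-\ln2<0.88 .
\end{equation}
Thus $\delta=u(b-H/u)\ge b-0.88>0$, and Eq.~\eqref{two} gives $\Phi>1.88+\delta\ge1+b\ge\Lambda/u$.

This proves Eq.~\eqref{goal}. Therefore $\pi I>(0.94-0.87)\,2c>0$, which proves the Lemma. \hfill$\blacksquare$

\subsection{d. All weights and all $\tau\ge1/2$}

First let $1/2\le\tau\le1$. The weights $w_0$ and $w_1$ are positive because $X^\tau$ is positive and increasing on $(0,\infty)$. For $2\le m\le M$, the Lemma applies with $J=m+1$, since $c=M+(N+1)/2>J$.

Every larger $\tau$ is a finite sum of numbers in $[1/2,1]$. It remains to check that strict positivity of the weights survives composition. The polynomials $\nu_m(\zeta)=\prod_{j=1}^m(\zeta-p_j)$, which represent positive multiples of $\K_m$, satisfy
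\begin{equation}
(\zeta-p_j)\,\nu_m=\nu_{m+1}+(p_{m+1}-p_j)\,\nu_m .
\end{equation}
The coefficients are nonnegative for $j\le m\le M$, and $\nu_{M+1}$ vanishes at all nodes. By iteration, every product $\K_k\K_m$ is a nonnegative combination of $\K_0,\dots,\K_M$. Since $\K_0$ is the identity, a product of two combinations with strictly positive weights again has strictly positive weights. These are the $w_m$, because the $\K_m$ are linearly independent. \hfill$\blacksquare$

\section{III. Negativity inside the gap: part (b)}

Fix $N$ and $0<\tau<1/2$. Take $J=M+1$ in Eq.~\eqref{Phi}, so that $c=J+(N-1)/2$, and let $M\to\infty$. Constants in this section depend only on $N$ and $\tau$.

Choose $l\in\{0,1\}$ such that $M-l$ is even. Let $\rho_0$ be the Fock state with $l$ particles in $|\Omega\rangle$ and the others in one orthogonal level. Then $Q_1(\Omega)=l/M$ and $Q_r(\Omega)=0$ for $r\ge2$, so Eq.~\eqref{Husimi} gives
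\begin{equation}
D_MW^{(s)}_{\rho_n}(\Omega)=w_M+\frac{lN}{M}\,w_{M-1}.
\end{equation}
We have $p_J-p_{J-1}=N$, and multiplication by $\zeta-p_J$ removes the last node from a divided difference. By Eq.~\eqref{weights}, $W^{(s)}_{\rho_n}(\Omega)$ is therefore a positive multiple of
\begin{equation}
I_l=\frac1{2\pi\mathrm i}\oint\Phi_l\,\dd\zeta,\qquad \Phi_l=\Big(\frac{\zeta-q}{p_J}\Big)^l\,\Phi,\qquad q=p_J-M\in[p_J/2,\,p_J].
\end{equation}
Set $y=c\tan[\pi/(2+2\tau)]$ and $R=c^2+y^2$. Because $\tau<1/2$, the ratio $R/(4c^2)$ is a constant larger than one. We deform the contour into the circle $|\zeta|=R$ and the two sides of $[-R,0]$, obtaining
\begin{equation}
\pi I_l=\im\int_{\text{upper semicircle}}\Phi_l\,\dd\zeta+\int_0^R\im\Phi_l(-z+\mathrm i0)\,\dd z .
\end{equation}

\textit{The semicircle.} Here $|\Phi(\zeta)|\le\Phi(R)$, factor by factor. Integral comparison gives $\ln X(R)\le\ln(\pi R/2c)+F(R)$. The function $g(t)=\ln[R/p(t)-1]$ is positive and decreasing on $(0,c]$, so $\sum_{j\le J}g(j)\ge\int_1^Jg\,\dd t=H(R)-O(\ln c)$. Equation \eqref{closed} now yields
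\begin{equation}
\ln\Phi(R)\le(1+\tau)F(R)-\pi y+O(\ln c)=-(1+\tau)\,c\ln\frac{R}{4c^2}+O(\ln c).
\end{equation}
The extra factor in $\Phi_l$ is bounded and the semicircle has length $O(c^2)$, so its contribution tends to zero.

\textit{The interval $0<z<z_1$.} Only the first factor of Eq.~\eqref{X} is negative here, and $J+l$ is odd. Hence $\im\Phi_l=-\sin(\pi\tau)|\Phi_l|$ throughout. Consider the part $z=z(t)$ with $1/4\le t\le1/2$, whose length is at least $c/2$. Equation \eqref{cutX} and $\Gamma(2c+t)\le(2c)^t\,\Gamma(2c)$ give $|X|\ge C_1c^{-1/2}$ with $C_1>0$. Moreover,
\begin{equation}
\prod_{j=1}^J\Big(1+\frac z{p_j}\Big)=\prod_{j=1}^J\Big(1+\frac tj\Big)\Big(1+\frac t{2c-j}\Big)\le e^{t(2+\ln J)}\le e\,c^{1/2},\qquad \frac{z+q}{p_J}\ge\frac12 .
\end{equation}
The interval therefore contributes at most $-C_2\,c^{(1-\tau)/2}$, with $C_2>0$.

\textit{The interval $z_1\le z\le R$.} Here we use $|X|\le1$, $(z+q)/p_J\le1+z/p_J$, and $z>2c$ to obtain
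\begin{equation}
|\Phi_l|\le\prod_{j=1}^{J-1}\Big(1+\frac z{2cj}\Big)^{-1}\le\frac4J\prod_{j=1}^{3}\Big(1+\frac z{2cj}\Big)^{-1}.
\end{equation}
As in Eq.~\eqref{cut}, the integral is at most $8c/J=O(1)$.

Altogether, $\pi I_l\le-C_2\,c^{(1-\tau)/2}+O(1)$, which is negative for all sufficiently large $M$. \hfill$\blacksquare$

\section{IV. Revival at every particle number $M\ge2$: part (c)}

Let $P_k$ project onto the states with $k$ particles outside level $0$, so that $P_0$ is a coherent-state projector. The $P_k$ span the $\mathrm U(N-1)$-invariant operators, and this span is preserved by $Z=\A\A^\dagger$. By Sec.~I, $Z$ is positive definite with eigenvalues $\zeta_L$, and $\E=X(Z)/X(p_{M+1})$. Since
\begin{equation}
\Tr[P_{k'}Z(P_k)]=\sum_{i,j}\big\|P_{k'}\,a_ia_j^\dagger\,P_k\big\|_2^2 ,
\end{equation}
the matrix of $Z$ in the orthonormal basis $P_k/\|P_k\|_2$ is tridiagonal, with strictly positive entries next to the diagonal.

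For $v\ge0$, Cramer's rule gives
\begin{equation}
\big[(Z+v)^{-1}\big]_{20}=Z_{21}Z_{10}\,\frac{\det(Z+v)_{k\ge3}}{\det(Z+v)}>0,
\end{equation}
where the numerator is a principal minor, equal to one if $M=2$. Hence $[\ln(Z+z)]_{20}=-\int_z^\infty[(Z+v)^{-1}]_{20}\,\dd v<0$ for every $z\ge0$. Summing over the factors of Eq.~\eqref{X} shows that $[\ln\E]_{20}<0$. For $\rho_0=P_2/\Tr P_2$ and $|\Omega\rangle=|0\rangle$, Eq.~\eqref{shift} then gives
\begin{equation}
W^{(s)}_{\rho_n}(\Omega)=\frac{\tau\,[\ln\E]_{20}}{\|P_2\|_2}+O(\tau^2),
\end{equation}
which is negative for all sufficiently small $\tau>0$. \hfill$\blacksquare$

\end{document}
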